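\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Hard Lefschetz along K\"ahler foliations]{Hard Lefschetz theorem for twisted Higgs complexes along K\"ahler foliations}
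\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a hard Lefschetz theorem in every degree for the Higgs complex of a harmonic bundle twisted by a semi-positive line bundle, provided that the kernel of the curvature is a holomorphic subbundle. It follows from a relative hard Lefschetz theorem and a Koll\'ar type vanishing theorem for K\"ahler foliations, whose leaves may be dense. We also show that the Demailly--Peternell--Schneider theorem with multiplier ideal sheaves does not extend to the intermediate bidegrees, even for a nef and big line bundle.
\end{abstract}
\maketitle

\section{Introduction}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. A \emph{K\"ahler foliation} on $X$ is a holomorphic subbundle $\cF\subset T_X$ which is, at every point, the kernel of a smooth closed semi-positive $(1,1)$-form $\alpha$. Let $d$ be its rank. Given a harmonic bundle $(H,\theta,h)$ and a Hermitian holomorphic vector bundle $E$ on $X$, put
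$$\bH^m(H\otimes E):=\bH^m\big(X,\ H\otimes E\xrightarrow{\theta}\Omega^1_X\otimes H\otimes E\xrightarrow{\theta}\cdots\xrightarrow{\theta}\Omega^n_X\otimes H\otimes E\big).$$
The K\"ahler metrics $\omega_t:=\alpha+t\omega$ shrink the leaves of $\cF$ as $t\to0$. For a cohomology class $u$, let $\|u\|_{\omega_t}$ be the least $L^2$-norm, with respect to $\omega_t$, of a form representing $u$. We say that $H\otimes E$ satisfies the \emph{Lefschetz package} along $\cF$ if the following statements hold.
\begin{description}
\item[Integrality] For every class $u\neq0$ the limit
$$\ell(u):=\lim_{t\to0}\frac{\log\|u\|^2_{\omega_t}}{\log(1/t)}$$
exists and is an integer in $[-d,d]$. Thus $P_\ell:=\{u\mid \ell(u)\leq\ell\}\cup\{0\}$ is a finite increasing filtration of $\bH^\bullet(H\otimes E)$.
\item[Relative Hard Lefschetz Theorem] One has $\omega\wedge P_\ell\subset P_{\ell+2}$, and
$$\omega^\ell:\Gr^P_{-\ell}\bH^{m}(H\otimes E)\to\Gr^P_{\ell}\bH^{m+2\ell}(H\otimes E)$$
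is an isomorphism for every $\ell\geq0$ and every $m$.
\end{description}
A different choice of $\alpha$, $\omega$ or the bundle metrics changes the norms by a factor bounded independently of $t$, so it does not change $P_\bullet$. This filtration takes the place of the Leray filtration when the leaves are not the fibers of a morphism.

For projective morphisms, the relative hard Lefschetz theorem is the source of the decomposition theorem \cite{Deligne,Saito,Sabbah,Mochizuki}. Koll\'ar's package \cite{Kollar} is the part of this theory that concerns forms of top holomorphic degree. Twisted forms of these results have been developed in two directions.

The first direction allows very general twists and stays in top holomorphic degree. For a semi-positive line bundle $L$, Takegoshi \cite{Takegoshi} and Mourougane \cite{Mourougane} proved the surjectivity of
\begin{align}\label{align_top}
\omega^q:H^0(X,\Omega_X^{n-q}\otimes L)\to H^q(X,\Omega_X^n\otimes L).
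\end{align}
Demailly--Peternell--Schneider \cite{DPS} extended this to pseudo-effective line bundles by inserting a multiplier ideal sheaf; see Wu \cite{Wu} and Watanabe \cite{Watanabe} for refinements and for higher rank. Shentu--Zhao \cite{SZ} established Koll\'ar's package for certain Nakano semi-positive subsheaves of a parabolic Higgs bundle, twisted by the canonical bundle, a Nakano semi-positive bundle and an $\mathbb R$-divisor. All these arguments use the fact that the curvature term of the Bochner formula is semi-positive on $(n,q)$-forms.

The second direction treats the whole Higgs complex. Simpson \cite{Simpson} proved the hard Lefschetz theorem for it in the untwisted case. Arapura--Hao--Li \cite{AHL} and Deng--Hao \cite{DH} proved vanishing theorems for twists with enough positivity. If $L$ is semi-positive but neither flat nor positive, the cohomology above the middle degree need not vanish, and the curvature term is in general indefinite in the intermediate bidegrees.

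This article treats the whole Higgs complex for a class of such line bundles.

\subsection{Main results}
We call $E$ \emph{basic} if its Chern curvature $\Theta(E)$ is annihilated by contraction with every vector tangent to the leaves. No condition is imposed on the harmonic bundle.

\begin{thm}\label{thm_main}
Let $\cF$ be a K\"ahler foliation on a compact K\"ahler manifold $(X,\omega)$, and let $(H,\theta,h)$ be a harmonic bundle on $X$.
\begin{enumerate}
\item If $E$ is basic, then $H\otimes E$ satisfies the Lefschetz package along $\cF$.
\item If $L$ is a Hermitian line bundle whose curvature is semi-positive with kernel $\cF$, then
$$\Gr^P_\ell\bH^{n+k}(H\otimes L)=0\quad\text{whenever }k>\ell.$$
\end{enumerate}
\end{thm}

The second statement is the analogue of Koll\'ar's vanishing theorem, with $k-\ell$ as the cohomological degree on the leaf space. The two statements together give a result in which the filtration no longer appears.

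\begin{thm}\label{thm_HL}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$. Let $L$ be a semi-positive Hermitian line bundle such that the kernel of its curvature is a holomorphic subbundle of $T_X$. Then
$$\omega^k:\bH^{n-k}(H\otimes L)\to\bH^{n+k}(H\otimes L)$$
is surjective for every harmonic bundle $H$ and every $k\geq0$. In particular
$$\omega^k:H^q(X,\Omega_X^p\otimes L)\to H^{q+k}(X,\Omega_X^{p+k}\otimes L)$$
is surjective whenever $p+q=n-k$.
\end{thm}

In view of \cite{DPS} and \cite{SZ}, one might expect a version with multiplier ideal sheaves for all pseudo-effective line bundles. That version is false.

\begin{thm}\label{thm_counter}
There are a projective manifold $X$ of dimension $5$, a K\"ahler form $\omega$, and a nef and big line bundle $L$ with a positively curved singular metric $h_L$, such that for every $m\geq1$ the multiplier ideal sheaf of $h_L^m$ is $\sO_X$ and
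$$\omega:H^1(X,\Omega_X^3\otimes L^{m})\to H^2(X,\Omega_X^4\otimes L^{m})$$
is not surjective.
\end{thm}

\begin{rmk}
The natural goal is Theorem \ref{thm_HL} for every line bundle with a smooth semi-positive metric. We do not reach it. The hypothesis on the kernel is essential to our proof of Proposition \ref{prop_estimate}, and we do not know whether it can be removed. Parabolic structures are not treated either.
\end{rmk}

\subsubsection{Example: flat and positive line bundles}
If $\cF=T_X$, then $L$ is flat and we recover Simpson's hard Lefschetz theorem. If $\cF=0$, then $d=0$ and Theorem \ref{thm_main}(2) is the Akizuki--Nakano vanishing theorem for harmonic bundles. For trivial $H$ and $q=0$, Theorem \ref{thm_HL} gives (\ref{align_top}) for the line bundles under consideration.

\subsubsection{Example: foliations without compact leaves}
Let $\Gamma$ be a torsion free cocompact irreducible lattice acting on a product $\mathbb D_1\times\mathbb D_2$ of bounded symmetric domains. Let $L$ be the line bundle on $X=\Gamma\backslash(\mathbb D_1\times\mathbb D_2)$ induced by the canonical bundle of $\mathbb D_1$. Its curvature defines a K\"ahler foliation with dense leaves.

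For a second family, let $B$ be a compact K\"ahler manifold. Let $\pi_1(B)$ act on a projective manifold $F$ and on a positive Hermitian line bundle over $F$, preserving the metric. The induced line bundle on $X=\widetilde B\times_{\pi_1(B)}F$ satisfies the hypothesis of Theorem \ref{thm_HL}. The hypothesis is also preserved under pullback by any holomorphic map transverse to the foliation. In these examples there is in general no morphism to which the decomposition theorem could be applied.

\subsection{Applications}
\subsubsection{Inequalities between twisted Hodge numbers}
Write $h^{p,q}(L)=\dim H^q(X,\Omega^p_X\otimes L)$.

\begin{cor}\label{cor_numbers}
Notations as in Theorem \ref{thm_HL}. Then $h^{p,q}(L^{-1})\leq h^{q,p}(L)$ if $p+q\leq n$, and $h^{p+1,q+1}(L)\leq h^{p,q}(L)$ if $p+q\geq n-1$.
\end{cor}

\subsubsection{A theorem of Le Potier type}
\begin{cor}\label{cor_LP}
Notations as in Theorem \ref{thm_main}. Let $E$ be a basic bundle of rank $r$ whose curvature is Griffiths positive in every tangent direction outside $\cF$. Then
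$$\omega^k:\bH^{n+r-1-k}(H\otimes E)\to\bH^{n+r-1+k}(H\otimes E)$$
is surjective for every $k\geq0$.
\end{cor}

\subsection{Organization of the article}
In \S2 we recall the K\"ahler identities and decompose them along the foliation. Theorems \ref{thm_main} and \ref{thm_HL} are proved in \S3, and the remaining statements in \S4.

The analytic framework is the adiabatic limit of Mazzeo--Melrose \cite{MM}, in the form developed by \'Alvarez L\'opez--Kordyukov \cite{AK} for the de Rham complex of a Riemannian foliation. Lemma \ref{lem_leafwise}(2) and Propositions \ref{prop_estimate} and \ref{prop_limit} adapt their arguments to twisted Higgs complexes. The idea of defining a filtration by the growth of norms goes back to Schmid \cite{Schmid}. The step that carries the Lefschetz property from the limit back to cohomology is Theorem \ref{thm_meta}. It replaces Deligne's degeneration argument, and it avoids the leafwise cohomology, which need not be Hausdorff.

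\section{Harmonic bundles along a K\"ahler foliation}
Throughout \S2 and \S3 we fix $(X,\omega)$, $\cF$, $\alpha$, a harmonic bundle $(H,\theta,h)$ and a basic bundle $E$. We write $\Theta=\Theta(E)$. Let $A=\bigoplus_m A^m$ be the space of smooth forms with values in $H\otimes E$.

\subsection{The K\"ahler identities}
Let $\partial+\dbar$ be the Chern connection of $H\otimes E$ and let $\bar\theta$ be the adjoint of $\theta$. Put
$$D''=\dbar+\theta,\qquad D'=\partial+\bar\theta,\qquad D=D'+D''.$$
That $H$ is harmonic means that the corresponding connection on $H$ alone is flat. Hence $D'^2=D''^2=0$ and
\begin{align}\label{align_curv}
D^2=D'D''+D''D'=\Theta.
\end{align}
The complex $(A,D'')$ is elliptic and computes $\bH^\bullet(H\otimes E)$.

For any K\"ahler metric, with contraction operator $\Lambda$, one has $(D'')^*=-\sqrt{-1}[\Lambda,D']$ and $(D')^*=\sqrt{-1}[\Lambda,D'']$; see \cite[\S\S1--2]{Simpson}. The Laplacians of $D'$, $D''$ and $D$ therefore satisfy
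\begin{align}\label{align_BKN}
\Delta''=\Delta'+[\sqrt{-1}\Theta,\Lambda],\qquad DD^*+D^*D=\Delta'+\Delta''.
\end{align}

\subsection{Decomposition along the leaves}
Since $\alpha$ is closed, $\cF$ is integrable and $\alpha$ is invariant under vector fields tangent to $\cF$. So $X$ is covered by open sets $U$ with holomorphic submersions $p:U\to B\subset\bC^{n-d}$ such that $\cF=\ker dp$ and $\alpha=p^*\alpha_B$ for a K\"ahler form $\alpha_B$.

Let $\cG$ be the orthogonal complement of $\cF$ with respect to $\omega$. A form has \emph{type $[a,b]$} if it has degree $a$ along $\cG$ and degree $b$ along $\cF$. We have $\omega=\omega_\cG+\omega_\cF$, with summands of types $[2,0]$ and $[0,2]$. Both $\alpha$ and $\Theta$ have type $[2,0]$.

Unless another metric is indicated, norms and adjoints refer to the Hermitian metric
$$g_0:=\alpha+\omega_\cF .$$
Put $\se=\omega_\cF\wedge$, $\sff=\se^*$ and $\sh=[\se,\sff]$. These bundle maps form an $\mathfrak{sl}_2$-triple, and $\sh$ is multiplication by $b-d$ on forms of type $[a,b]$.

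As $\cF$ is integrable,
$$D=D_0+D_1+D_2,\qquad D''=D''_0+D''_1+D''_2,$$
where the components with index $i$ have type $[i,1-i]$. The operators $D_2$ and $D''_2$ have order zero. Put
$$\sD_i=D_i+D_i^*,\qquad \sQ_i=D''_i+(D''_i)^*\qquad(i=0,1).$$

\begin{lem}\label{lem_leafwise}
\begin{enumerate}
\item The operators $\sQ_0^2$ and $\sQ_1$ commute with $\se$ and $\sff$.
\item There is a constant $C$ such that $|{\rm Re}(\sD_0u,\sD_1u)|\leq C\|\sD_0u\|\,\|u\|$ for every $u\in A$.
\end{enumerate}
\end{lem}
\begin{proof}
On a chart $p:U\to B$, every form is a sum of terms $p^*\sigma\wedge v$. Here $\sigma$ is a form on $B$, and $v$ has type $[0,b]$, so that $v$ is a family of forms on the fibers of $p$. Since $d\sigma$ and $\dbar\sigma$ are again forms on $B$,
\begin{align}\label{align_leaf}
D_0(p^*\sigma\wedge v)=(-1)^{\deg\sigma}p^*\sigma\wedge D_0v,\qquad D''_0(p^*\sigma\wedge v)=(-1)^{\deg\sigma}p^*\sigma\wedge D''_0v.
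\end{align}
On $v$, the operators $D_0$ and $D''_0$ act as the operators $D$ and $D''$ of the fibers. The map $p$ is a Riemannian submersion for $g_0$. By Fubini's theorem the adjoints of $D_0$ and $D_0''$ are also computed fiber by fiber.

(1) The fibers are K\"ahler and $\Theta$ vanishes on them. By the K\"ahler identities on the fibers, $\sQ_0^2$ commutes with $\se$ and $\sff$.

The component of type $[1,2]$ of the identity $[D'',\omega\wedge]=0$ is $[D''_1,\se]=0$. Also $[D_1'',\sh]=0$. So $D''_1$ preserves each space of primitive vectors $\ker\se^{r+1}\cap\ker(\sh+r)$. By the Lefschetz decomposition it commutes with $\sff$. Taking adjoints gives the assertion for $\sQ_1$.

(2) Since $\Theta$ has type $[2,0]$, the identity (\ref{align_curv}) gives $D_0^2=0$ and $D_0D_1+D_1D_0=0$. Hence
$$\sD_0\sD_1+\sD_1\sD_0=K+K^*,\qquad K:=D_0D_1^*+D_1^*D_0.$$
Let $\star$ be the Hodge operator of $(\cG,\alpha)$, so that $\star(p^*\sigma\wedge v)=p^*(*\sigma)\wedge v$. The real dimension of $B$ is even, so $*$ preserves the parity of the degree. By (\ref{align_leaf}), $\star$ commutes with $D_0$.

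Let $\varphi$ be a real function and let $\xi$ be the $[1,0]$-component of $d\varphi$. Then $[D_1,\varphi]=\xi\wedge$ and
$$[D_1^*,\varphi]=-(\xi\wedge)^*=-\star(\xi\wedge)\star.$$
Therefore $\beta:=D_1^*+\star D_1\star$ has order zero. As $\star D_1\star$ anticommutes with $D_0$, we obtain $K=D_0\beta+\beta D_0$. Thus
$$|(Ku,u)|\leq C(\|D_0^*u\|+\|D_0u\|)\|u\|.$$
This proves (2), because $\|\sD_0u\|^2=\|D_0u\|^2+\|D_0^*u\|^2$.
\end{proof}

Let $\sR$ be the closure of $\sQ_0A$ in $L^2$. Then $\sR^\perp$ consists of the $L^2$-forms annihilated by $\sQ_0$ in the sense of distributions.

\begin{lem}\label{lem_R}
The spaces $\sR$ and $\sR^\perp$ are stable under $\se$ and $\sff$.
\end{lem}
\begin{proof}
We use Chernoff's theorem \cite{Chernoff}: on a closed manifold, every power of a formally self-adjoint first order differential operator is essentially self-adjoint on smooth sections. No ellipticity is required. Applied to $\sQ_0$, it shows that $\sQ_0$ and $\sQ_0^2$ have the same distributional kernel in $L^2$. So $\sR$ is the closure of $\sQ_0^2A$. Now use Lemma \ref{lem_leafwise}(1) and $\sff=\se^*$.
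\end{proof}

\section{Proof of the main theorem}
\subsection{A meta hard Lefschetz theorem}
In this subsection $V$ is any finite dimensional Hermitian space with an $\mathfrak{sl}_2$-triple $(\se,\sh,\sff)$ such that $\sff=\se^*$. Let $V_\ell$ be the eigenspace of $\sh$ with eigenvalue $\ell$, and define $V_{\leq\ell}$ and $V_{>\ell}$ accordingly. Limits of subspaces are taken in the Grassmannian. The first lemma is a form of the Poincar\'e--Perron theorem on difference equations.

\begin{lem}\label{lem_Perron}
Let $W_j\subset V$ be subspaces and let $R_j:W_j\to W_{j+1}$ be isomorphisms such that $\eta_j:=\|R_j-2^\sh|_{W_j}\|\to0$. Let $W$ be the space of sequences $x=(x_j)$ with $x_j\in W_j$ and $x_{j+1}=R_jx_j$.
\begin{enumerate}
\item For every $x\neq0$ there is an integer $\ell(x)$ such that all limit points of $x_j/|x_j|$ lie in $V_{\ell(x)}$. Moreover $j^{-1}\log_2|x_j|\to\ell(x)$.
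\item Let $P_\bullet$ be the filtration of $W$ defined by the function $\ell$. Every limit point $W_\infty$ of the sequence $W_j$ is $\sh$-stable, and $\dim(W_\infty\cap V_\ell)=\dim\Gr^P_\ell W$.
\item The number $\tau(W):=\tr(\sh|_{W_\infty})$ does not depend on the limit point, and $|\det R_j|\to2^{\tau(W)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix an integer $\ell$ and put $r_j(x)=|x_j^{\leq\ell}|/|x_j^{>\ell}|\in[0,\infty]$. For every $M\geq1$ there are $C_M$ and $j(M)$ such that $j\geq j(M)$ and $r_j(x)\leq M$ imply
$$r_{j+1}(x)\leq\frac{2^\ell r_j(x)+(1+M)\eta_j}{2^{\ell+1}-(1+M)\eta_j}\leq\frac12r_j(x)+C_M\eta_j\leq M.$$
So every $x\neq0$ satisfies exactly one of the following.
\begin{itemize}
\item[(a)] $r_i(x)\leq M$ for some $M$ and some $i\geq j(M)$. Then $r_j(x)\to0$, at a rate depending only on $M$ and $i$.
\item[(b)] $r_j(x)>M$ for all $M$ and all $j\geq j(M)$.
\end{itemize}
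Let $\ell(x)$ be the least $\ell$ for which (b) holds. The limit points of $x_j/|x_j|$ lie in $V_{\leq\ell(x)}\cap V_{>\ell(x)-1}=V_{\ell(x)}$. Hence $|x_{j+1}|/|x_j|\to2^{\ell(x)}$, which proves (1). The growth rate shows that $P_\ell$ is a subspace. Its nonzero elements are those satisfying (b) at $\ell$.

The bound in (b) is uniform in $x$. So every limit point of the images of $P_\ell$ in $W_j$ lies in $V_{\leq\ell}$. Let $U$ be a complement of $P_\ell$ in $W$. Each nonzero $x\in U$ satisfies $r_i(x)<1$ for some $i\geq j(1)$, and this is an open condition. By compactness of the unit sphere, $r_j\to0$ uniformly on $U\setminus\{0\}$. So every limit point of the images of $U$ lies in $V_{>\ell}$. Counting dimensions gives
$$W_\infty=(W_\infty\cap V_{\leq\ell})\oplus(W_\infty\cap V_{>\ell}),\qquad\dim(W_\infty\cap V_{\leq\ell})=\dim P_\ell.$$
This holds for all $\ell$, which proves (2). Along a subsequence with $W_j\to W_\infty$ we have $|\det R_j|\to\det(2^\sh|_{W_\infty})$, and (3) follows.
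\end{proof}

\begin{lem}\label{lem_trace}
If $S\subset V$ is $\se$-stable, with orthogonal projection $\pi$, then $\tr(\pi\sh)\geq0$. Equality holds if and only if $S$ is also $\sff$-stable.
\end{lem}
\begin{proof}
We have $\se\pi=\pi\se\pi$. In Hilbert--Schmidt norms,
$$\tr(\pi\sh)=\|\pi\se\|^2-\|\se\pi\|^2=\|\pi\se(1-\pi)\|^2.\qedhere$$
\end{proof}

\begin{thm}\label{thm_meta}
Let $\bH$ be a vector space with an endomorphism $N$. Suppose that for all large $j$ we are given
\begin{itemize}
\item an endomorphism $\delta_j$ of $V$ with $\delta_j^2=0$, and an identification $\bH\simeq\ker\delta_j/{\rm im}\,\delta_j$;
\item a chain map $T_j:(V,\delta_j)\to(V,\delta_{j+1})$ inducing the identity of $\bH$;
\item a chain map $N_j:(V,\delta_j)\to(V,\delta_j)$ inducing $4^{-j}N$.
\end{itemize}
Assume that the $\delta_j$ are bounded, that $T_j\to2^\sh$ and that $N_j\to\se$. Let $w_j(u)$ be the shortest $\delta_j$-cycle representing $u\in\bH$. Then the following statements hold.
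\begin{enumerate}
\item For $u\neq0$, the sequence $j^{-1}\log_2|w_j(u)|$ converges to an integer $\ell(u)$, and all limit points of $w_j(u)/|w_j(u)|$ lie in $V_{\ell(u)}$.
\item The resulting filtration satisfies $NP_\ell\subset P_{\ell+2}$, and $N^\ell:\Gr^P_{-\ell}\bH\to\Gr^P_\ell\bH$ is an isomorphism for every $\ell\geq0$.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Step 1: limits of cycles and of boundaries are subrepresentations.}
For large $j$ the map $T_j$ is invertible. It carries $Z_j=\ker\delta_j$ onto $Z_{j+1}$ and $B_j={\rm im}\,\delta_j$ onto $B_{j+1}$. Lemma \ref{lem_Perron} applies to both sequences and gives numbers $\tau(Z)$ and $\tau(B)$.

Let $\Delta_j>0$ be the absolute value of the determinant of the isomorphism $V/Z_j\to B_j$ induced by $\delta_j$. Since $\delta_{j+1}T_j=T_j\delta_j$ and $\det2^\sh=1$,
$$\frac{\Delta_{j+1}}{\Delta_j}=\frac{|\det (T_j|_{B_j})|\cdot|\det (T_j|_{Z_j})|}{|\det T_j|}\longrightarrow2^{\tau(B)+\tau(Z)}.$$
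The sequence $\Delta_j$ is bounded, so $\tau(B)+\tau(Z)\leq0$.

On the other hand, $N_j$ preserves $B_j$ and $Z_j$, so their limit points are $\se$-stable. Lemma \ref{lem_trace} gives $\tau(B)\geq0$ and $\tau(Z)\geq0$. Both numbers therefore vanish. By the equality case, every limit point of $B_j$ or of $Z_j$ is an $\mathfrak{sl}_2$-subrepresentation. The same is then true of every limit point of $W_j:=Z_j\cap B_j^\perp$.

\emph{Step 2: growth of norms.}
Let $\pi_j$ be the orthogonal projection onto $W_j$ and put $R_j=\pi_{j+1}T_j|_{W_j}$. Then $w_{j+1}(u)=R_jw_j(u)$.

Consider a subsequence along which $B_j\to B_\infty$ and $Z_j\to Z_\infty$. Then $B_{j+1}\to2^\sh B_\infty=B_\infty$, and likewise $Z_{j+1}\to Z_\infty$. So $\pi_j$ and $\pi_{j+1}$ have the same limit, and this limit commutes with $\sh$. It follows that $\|R_j-2^\sh|_{W_j}\|\to0$ along the whole sequence.

Lemma \ref{lem_Perron}(1) now gives (1). Since the limit points of $W_j$ are $\mathfrak{sl}_2$-representations, Lemma \ref{lem_Perron}(2) gives
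\begin{align}\label{align_sym}
\dim\Gr^P_{-\ell}\bH=\dim\Gr^P_\ell\bH.
\end{align}

\emph{Step 3: the Lefschetz isomorphism.}
For every $r\geq0$ we have
$$w_j(N^ru)=4^{jr}\pi_jN_j^rw_j(u).$$
With $r=1$ this shows that $NP_\ell\subset P_{\ell+2}$.

Suppose that $\ell(u)=-r\leq0$. Take any subsequence along which $W_j\to W_\infty$ and $w_j(u)/|w_j(u)|\to w$. Then $w$ is a unit vector of $W_\infty\cap V_{-r}$. So $\se^rw$ is a nonzero vector of $W_\infty$, and
$$\pi_jN_j^rw_j(u)/|w_j(u)|\to\se^rw.$$
Thus $|w_j(N^ru)|$ is comparable with $4^{jr}|w_j(u)|$, and $\ell(N^ru)=r$. This proves that $N^r:\Gr^P_{-r}\bH\to\Gr^P_r\bH$ is injective. By (\ref{align_sym}) it is bijective.
\end{proof}

\subsection{A uniform elliptic estimate}
Write $t=\eps^2$, and let $\Lambda_t$ be the contraction operator of $\omega_t$. Put
$$g_\eps:=\alpha+\eps^2\omega_\cG+\omega_\cF.$$
The metric $\omega_t$ is obtained from $g_\eps$ by multiplying the leaf directions by $t$. For a form of type $[a,b]$ we therefore have $\|u\|^2_{\omega_t}=t^{d-b}\|u\|^2_{g_\eps}$. So
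$$S_\eps:=\eps^{-\sh}:(A,\omega_t)\to(A,g_\eps)$$
is an isometry. It transforms $D$ and $D''$ into
$$D(\eps)=\eps^{-1}D_0+D_1+\eps D_2,\qquad D''(\eps)=\eps^{-1}D''_0+D''_1+\eps D''_2.$$
Let $\sD(\eps)$ and $\sQ(\eps)$ be the sums of these operators with their $g_\eps$-adjoints.

We have $(u,v)_{g_\eps}=(G_\eps u,v)$ for a bundle map $G_\eps$ with $G_\eps=1+O(\eps^2)$ in the $C^\infty$ topology. The $g_\eps$-adjoint of an operator $\Phi$ is $G_\eps^{-1}\Phi^*G_\eps$. Consequently
\begin{align}\label{align_expansion}
\sD(\eps)=\eps^{-1}\sD_0+\sD_1+O(\eps),\qquad\sQ(\eps)=\eps^{-1}\sQ_0+\sQ_1+O(\eps).
\end{align}
Here $O(\eps)$ refers to the operator norm from the Sobolev space $W^{1,2}$ to $L^2$.

\begin{prop}\label{prop_estimate}
There is a constant $C$ such that for all small $\eps>0$ and all $u\in W^{1,2}$,
$$\|u\|_{W^{1,2}}\leq C\big(\|\sQ(\eps)u\|+\|u\|\big).$$
\end{prop}
\begin{proof}
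We may take $u$ smooth. By Lemma \ref{lem_leafwise}(2),
$$\|(\eps^{-1}\sD_0+\sD_1)u\|^2\geq\tfrac12\eps^{-2}\|\sD_0u\|^2+\|\sD_1u\|^2-C\|u\|^2.$$
The operator $\sD_0+\sD_1$ has the same principal symbol as $D+D^*$, so it is elliptic. Thus $\|u\|_{W^{1,2}}\leq C(\|\sD_0u\|+\|\sD_1u\|+\|u\|)$. Absorbing the error term of (\ref{align_expansion}), we obtain
$$\|u\|_{W^{1,2}}\leq C\big(\|\sD(\eps)u\|+\|u\|\big).$$
For the K\"ahler metric $\omega_t$, the identities (\ref{align_curv}) and (\ref{align_BKN}) give
$$(D+D^*)^2=2\Delta''-[\sqrt{-1}\Theta,\Lambda_t]+\Theta+\Theta^*.$$
The form $\Theta$ has type $[2,0]$ and $\omega_t\geq\alpha$, so $|\Theta|_{\omega_t}$ is bounded independently of $t$. The last three terms are therefore uniformly bounded operators. Conjugating by $S_\eps$ yields $\|\sD(\eps)u\|\leq C(\|\sQ(\eps)u\|+\|u\|)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}
We first identify the limit of the small eigenspaces of the Laplacian, and then apply Theorem \ref{thm_meta} to it.

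\subsubsection{}
Define
$$V:=\{v\in W^{1,2}\cap\sR^\perp\mid\sQ_1v\in\sR\}.$$
By Lemmas \ref{lem_leafwise}(1) and \ref{lem_R}, this space is stable under $\se$ and $\sff$.

\begin{prop}\label{prop_limit}
The space $V$ is finite dimensional. There is $c>0$ such that the spectral projection $\Pi_\eps$ of $\sQ(\eps)^2$ for the interval $[0,c]$ converges in operator norm, as $\eps\to0$, to the orthogonal projection of $L^2$ onto $V$.
\end{prop}
\begin{proof}
Let $\lambda_1(\eps)\leq\lambda_2(\eps)\leq\cdots$ be the eigenvalues of $\sQ(\eps)^2$. By Proposition \ref{prop_estimate}, Rellich's theorem and the min-max principle, there is $k_0$ such that $\lambda_{k_0}(\eps)\geq1$ for all small $\eps$.

\emph{Step 1.} Let $V'\subset V$ be a subspace of finite dimension $k$, and let $\eta>0$. By the definition of $\sR$ there is a linear map $z:V'\to A$ with $\|\sQ_1v+\sQ_0z(v)\|\leq\eta\|v\|$. Since $\sQ_0v=0$, the expansion (\ref{align_expansion}) gives
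$$\sQ(\eps)\big(v+\eps z(v)\big)=\sQ_1v+\sQ_0z(v)+O(\eps).$$
By min-max, $\limsup_{\eps\to0}\lambda_k(\eps)\leq\eta^2$. Hence $\lambda_k(\eps)\to0$. It follows that $r:=\dim V<k_0$ and that the first $r$ eigenvalues tend to $0$.

\emph{Step 2.} Suppose that $\eps_i\to0$, that $u_i$ is bounded in $L^2$ and that $\sQ(\eps_i)u_i\to0$. By Proposition \ref{prop_estimate}, a subsequence converges to some $v$, weakly in $W^{1,2}$ and strongly in $L^2$. By (\ref{align_expansion}),
$$\eps_i^{-1}\sQ_0u_i+\sQ_1u_i\to0\quad\text{in }L^2.$$
As $\sQ_1u_i$ is bounded, we get $\sQ_0v=0$. Moreover $\sQ_1v$ is the weak limit of $-\eps_i^{-1}\sQ_0u_i\in\sR$, so it lies in $\sR$. Thus $v\in V$.

\emph{Step 3.} If $\lambda_{r+1}(\eps_i)\to0$ along a sequence $\eps_i\to0$, Step 2 would produce $r+1$ orthonormal vectors in $V$. So there is $c>0$ with $\lambda_{r+1}(\eps)>c$ for small $\eps$, and then $\Pi_\eps$ has rank $r$. By Steps 1 and 2, any sequence of $g_{\eps_i}$-orthonormal bases of the images of $\Pi_{\eps_i}$ has a subsequence converging to an orthonormal basis of $V$. This proves the convergence of $\Pi_\eps$.
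\end{proof}

\subsubsection{}
We prove Theorem \ref{thm_main}(1). Take $\eps_j=2^{-j}$, write $\Pi_j=\Pi_{\eps_j}$, and let $V^{(j)}$ be the image of $\Pi_j$ with the metric $g_{\eps_j}$. It is a subcomplex of $(A,D''(\eps_j))$ containing all harmonic forms. Its differential $\delta_j$ has norm at most $\sqrt c$. The projection $\Pi_j$ is a chain map inducing the identity on cohomology. Through $S_{\eps_j}$ we identify this cohomology with $\bH:=\bH^\bullet(H\otimes E)$.

Now
$$S_{\eps_{j+1}}S_{\eps_j}^{-1}=2^\sh,\qquad S_\eps(\eps^2\omega\wedge)S_\eps^{-1}=\se+\eps^2\omega_\cG\wedge.$$
Therefore
$$T_j:=\Pi_{j+1}2^\sh:V^{(j)}\to V^{(j+1)},\qquad N_j:=\Pi_j(\se+\eps_j^2\omega_\cG\wedge):V^{(j)}\to V^{(j)}$$
are chain maps. On $\bH$ they induce the identity and $4^{-j}\omega\wedge$ respectively.

For large $j$, identify $V$ with $V^{(j)}$ by the isometric factor in the polar decomposition of $\Pi_j|_V$. By Proposition \ref{prop_limit}, these isometries converge to the inclusion $V\subset L^2$. Since $V$ is stable under $\sh$ and $\se$, we get $T_j\to2^\sh$ and $N_j\to\se$.

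All the hypotheses of Theorem \ref{thm_meta} hold, with $N=\omega\wedge$ and $|w_j(u)|=\|u\|_{\omega_t}$ for $t=4^{-j}$. Changing $t$ by a factor of at most $4$ changes $\|u\|_{\omega_t}$ by a bounded factor. So the limit defining $\ell(u)$ in the introduction exists and equals the integer of Theorem \ref{thm_meta}. It is an eigenvalue of $\sh$, hence lies in $[-d,d]$. Classes of different degrees are orthogonal, so $P_\bullet$ is compatible with the grading of $\bH$. Theorem \ref{thm_meta}(2) is then the relative hard Lefschetz theorem.

\subsubsection{}
We prove Theorem \ref{thm_main}(2). The bundle $L$ is basic. Since $P_\bullet$ does not depend on $\alpha$, we may take $\alpha=\sqrt{-1}\Theta(L)$. At a given point choose a coframe in which
$$\omega=\sqrt{-1}\sum_{i=1}^n\zeta_i\wedge\bar\zeta_i,\qquad\alpha=\sqrt{-1}\sum_{i=1}^{n-d}a_i\,\zeta_i\wedge\bar\zeta_i.$$
The numbers $a_i$ have a positive lower bound on $X$. Consider a monomial containing exactly $m_i$ of the two factors $\zeta_i,\bar\zeta_i$. On it, $[\alpha\wedge,\Lambda_t]$ is multiplication by
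$$\sum_{i=1}^{n-d}\frac{a_i}{a_i+t}(m_i-1).$$
So this operator commutes with $S_\eps$. On forms of type $[a,b]$ it converges uniformly to $a-(n-d)$. On $A^{n+k}$ this limit is $k-\sh$.

Let $0\neq u\in\bH^{n+k}(H\otimes L)$. By (\ref{align_BKN}), its $\omega_t$-harmonic representative $u_t$ satisfies
$$([\alpha\wedge,\Lambda_t]u_t,u_t)_{\omega_t}\leq0.$$
For $t=4^{-j}$ we have $S_{\eps_j}u_t=w_j(u)$. By Theorem \ref{thm_meta}(1), a subsequence of $w_j(u)/|w_j(u)|$ converges in $L^2$ to a unit eigenvector of $\sh$ with eigenvalue $\ell(u)$. In the limit the inequality reads $k-\ell(u)\leq0$. This completes the proof of Theorem \ref{thm_main}.\qed

\subsection{Proof of Theorem \ref{thm_HL}}
The kernel of the curvature of $L$ is a K\"ahler foliation, so Theorem \ref{thm_main} applies. Write $\bH^m=\bH^m(H\otimes L)$. We show by induction on $\ell$ that
$$P_\ell\bH^{n+k}\subset\omega^k\wedge\bH^{n-k}.$$
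For $\ell<k$ the left side is zero by Theorem \ref{thm_main}(2).

Let $\ell\geq k\geq0$ and $u\in P_\ell\bH^{n+k}$. By the relative hard Lefschetz theorem there is $v\in P_{-\ell}\bH^{n+k-2\ell}$ with $u-\omega^\ell\wedge v\in P_{\ell-1}\bH^{n+k}$. Since $\omega^\ell\wedge v=\omega^k\wedge(\omega^{\ell-k}\wedge v)$, the induction hypothesis applies. For trivial $H$ the cohomology is the direct sum of the groups $H^q(X,\Omega_X^p\otimes L)$, and the last assertion follows.\qed

\section{Examples and applications}
\subsection{Twisted Hodge numbers}
\begin{proof}[Proof of Corollary \ref{cor_numbers}]
Let $k=n-p-q\geq0$. Serre duality and Theorem \ref{thm_HL} give
$$h^{p,q}(L^{-1})=h^{q+k,p+k}(L)\leq h^{q,p}(L).$$
Now let $p+q+2=n+k$ with $k\geq1$. The surjection $\omega^k$ onto $H^{q+1}(X,\Omega_X^{p+1}\otimes L)$ factors through $H^q(X,\Omega^p_X\otimes L)$, which gives the second inequality.
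\end{proof}

\subsection{Vector bundles}
\begin{proof}[Proof of Corollary \ref{cor_LP}]
Let $\pi:\bP(E)\to X$ be the bundle of one dimensional quotients, and let $\widetilde\alpha$ be the curvature form of $\sO(1)$.

Take a small chart $p:U\to B$ with a holomorphic section. Since $E$ is basic, parallel transport along the fibers identifies $E|_U$, with its metric and connection, with the pullback of its restriction $E_B$ to the section. The bundle $E_B$ is Griffiths positive. So over $U$ the form $\widetilde\alpha$ is the pullback of a K\"ahler form by the submersion $\bP(E|_U)\to\bP(E_B)$. Its kernel is therefore a holomorphic subbundle.

Apply Theorem \ref{thm_HL} to $\pi^*H$, to $\sO(1)$ and to the K\"ahler form $\pi^*\omega+\widetilde\alpha$ on $\bP(E)$, which has dimension $n+r-1$. By (\ref{align_curv}), $\widetilde\alpha$ acts as zero on $\bH^\bullet(\pi^*H\otimes\sO(1))$. Le Potier's theorem \cite{LP} says that the natural map
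$$\Omega_X^p\otimes E\to R\pi_*\big(\Omega^p_{\bP(E)}\otimes\sO(1)\big)$$
is an isomorphism for every $p$. Hence pullback gives $\bH^\bullet(H\otimes E)\simeq\bH^\bullet(\pi^*H\otimes\sO(1))$, compatibly with $\omega$.
\end{proof}

\subsection{Failure for multiplier ideal sheaves}
The construction starts from the ruled surface used in \cite{DPS} to show that (\ref{align_top}) can fail for a nef line bundle. There the failure is repaired by a nontrivial multiplier ideal sheaf. Here all multiplier ideal sheaves are trivial.

\begin{proof}[Proof of Theorem \ref{thm_counter}]
Write $H^{p,q}(Y,M)=H^q(Y,\Omega_Y^p\otimes M)$.

\emph{Step 1: the surface.}
Let $B$ be an elliptic curve and let $0\to\sO_B\to F\to\sO_B\to0$ be the nonsplit extension. Let $Z=\bP(F)$, and let $C\subset Z$ be the section given by the quotient $\sO_B$. Then $\sO_Z(C)=\sO(1)$ is nef and $\Omega^2_Z\simeq\sO_Z(-2C)$. By \cite{Atiyah}, $h^0(Z,\sO_Z(iC))=h^0(B,S^iF)=1$ for every $i\geq0$. A flat connection on $F$ gives a splitting $\Omega^1_Z\simeq\sO_Z\oplus\sO_Z(-2C)$.

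Put $M_Z=\sO_Z(3C)$ and fix $m\geq1$. Every section of
$$\Omega^1_Z\otimes M_Z^m\simeq\sO_Z(3mC)\oplus\sO_Z((3m-2)C)$$
vanishes along $C$. The restriction map
$$\rho:H^{2,1}(Z,M_Z^m)\to H^1\big(C,(\Omega_Z^2\otimes M_Z^m)|_C\big)$$
therefore annihilates $\gamma\wedge H^{1,0}(Z,M_Z^m)$ for every $\gamma\in H^{1,1}(Z)$. On the other hand, $\rho$ is the map $H^1(B,S^{3m-2}F)\to H^1(B,\sO_B)\simeq\bC$, which is surjective. Choose $u$ with $\rho(u)=1$.

\emph{Step 2: the product.}
Let $Y=Z\times Z$ and $M=M_Z\boxtimes M_Z$. Projection to the K\"unneth factor $H^{2,1}\otimes H^{2,1}$, followed by $\rho\otimes\rho$, is a linear form on $H^{4,2}(Y,M^m)$. It takes the value $1$ on $u\boxtimes u$. By Step 1 it vanishes on
\begin{align}\label{align_image}
({\rm pr}_1^*\gamma+{\rm pr}_2^*\gamma)\wedge H^{3,1}(Y,M^m)
\end{align}
for every $\gamma\in H^{1,1}(Z)$.

\emph{Step 3: the fivefold.}
Let $G_Z$ be an ample line bundle on $Z$ and put $G=G_Z\boxtimes G_Z$. Let $\pi:X=\bP(M\oplus G)\to Y$ and $L=\sO(1)$. Let $Y_0\simeq Y$ be the section given by the quotient $M$. Then $L\simeq\sO_X(Y_0)\otimes\pi^*G$.

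For rational $0<s<1$, the class $L-sY_0=(1-s)L+s\pi^*G$ is ample, because $(1-s)M+sG$ and $G$ are ample. So $L$ is nef and big, and it has positively curved metrics with all Lelong numbers at most $s$. A metric $h_L$ with minimal singularities thus has vanishing Lelong numbers. By Skoda's integrability theorem, the multiplier ideal sheaf of every power of $h_L$ is $\sO_X$.

Choose $\omega$ in the ample class $c_1(L\otimes\pi^*G)$. The natural map $\sigma:\pi^*M\to L$ is an isomorphism along $Y_0$. Hence
$$\widetilde u:=\sigma^m\cdot\pi^*(u\boxtimes u)\in H^{4,2}(X,L^m)$$
restricts to $u\boxtimes u$ on $Y_0$. The class of $\omega$ restricts to ${\rm pr}_1^*\gamma+{\rm pr}_2^*\gamma$ with $\gamma=c_1(M_Z\otimes G_Z)$. If $\widetilde u$ belonged to $\omega\wedge H^{3,1}(X,L^m)$, then $u\boxtimes u$ would belong to (\ref{align_image}). This contradicts Step 2.
\end{proof}

\end{document}
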